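# Size and path length of tries for general sources: a local limit theorem and a criterion for independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs and Hwang proved a joint central limit theorem for the size and external path length of a trie built from independent bits. We prove a bivariate local limit theorem and a total variation approximation for a class of sources that need not be stationary or mixing. For Gibbs sources, which include Markov chains and continued fractions, the total variation error has the optimal order $n^{-1/2}$. For these sources the two parameters are asymptotically independent unless all admissible words of each length have comparable probabilities. We also show that the correlation can tend to zero arbitrarily slowly, even for independent bits. This disproves the Fuchs–Hwang covariance formula for a residual set of biases.

## 1. Introduction

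A *source* is a probability measure $\mu$ on $\mathcal A^{\mathbb N}$, where $\mathcal A$ is finite or countable. Let $X$ have law $\mu$, and let $X|k$ be its prefix of length $k$. Write $p_w$ for the probability that $X$ starts with $w$. We consider only words with $p_w>0$. The conditional source $\mu_u$ has prefix probabilities $p(v|u)=p_{uv}/p_u$.

Take independent copies $X^1,\dots,X^n$ of $X$, and let $N_w$ count those starting with $w$. The size and external path length of their trie are
$$S_n=\sum_w \mathbf 1\{N_w\ge2\},\qquad K_n=\sum_w N_w\mathbf 1\{N_w\ge2\}.$$
Let $Z_n=(S_n,K_n)$, with covariance matrix $\Sigma_n$ and correlation coefficient $\rho_n$.

### 1.1 Previous results

* **Memoryless sources.** The univariate central limit theorems are due to Jacquet and Régnier [10]. For Bernoulli($p$) bits, Fuchs and Hwang [7] give joint normality of $Z_n$, with $\rho_n\to0$ for $p\ne\frac12$ and $\rho_n\approx0.927$ for $p=\frac12$. They state that $\operatorname{Cov}(S_n,K_n)/n$ is asymptotically constant or periodic in $\log n$. Fuchs and Lee [8] and Janson [13] prove central limit theorems for general additive functionals. Janson remarks that his method should extend to other sources.
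* **Markov sources.** Leckey, Neininger and Szpankowski [14] treat $K_n$ alone, for binary chains with positive transition probabilities not all equal to $\frac12$. They prove normality and find the variance up to $O(n\sqrt{\log n})$.
* **Dynamical sources.** The means are known [3], as is a Gaussian law for the depth of one key under a tameness condition [2]. It is noted in [14] that no limit theorem for $K_n$ had been obtained.
* **Rates.** Neininger and Straub [16] give a general framework for Zolotarev-metric rates in distributional recurrences.

To my knowledge, the joint limit law below is new for sources with memory. The bivariate local limit theorem and total variation estimates appear to be new even for independent bits.

### 1.2 Results

Call a source **regular** if there are constants $C_0<\infty$ and $c_0,\theta,\eta\in(0,1)$ such that, for every $u$:

* **(R1)** $p(v|u)\le C_0\theta^{|v|}$ for all $v$.
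* **(R2)** $\sum_{a\in\mathcal A}p(a|u)^{1-\eta}\le C_0$.
* **(R3)** There are $v,v'$ with $|v'|=|v|+1$ and $p(v|u),p(v'|u)\ge c_0$ such that $uv$ and $uv'$ are *branching*. Here $w$ is branching if $\max_a p(a|w)\le1-c_0$.

For example, every finite-alphabet source with $\sup_{u,a}p(a|u)<1$ is regular, however it depends on the past. Define
$$L=L_n=\min\{k: np_{X|k}\le1\},\qquad v_n^2=1+\operatorname{Var}L,\qquad \beta_n=\frac{1+\mathbb E|L-\mathbb EL|^3}{v_n^3}.$$
By (R1), $L\le C\log n$, and therefore $c\le\beta_n\le C\log n$.

Let $\varphi$ be the standard Gaussian density on $\mathbb R^2$. Let $\Delta_n$ be the total variation distance between the law of $Z_n$ and the product of its marginals. Let $\Lambda(\rho)$ be the same quantity for a Gaussian pair with correlation $\rho$. Differentiating the Gaussian density in $\rho$ gives $\Lambda(\rho)\sim|\rho|/\pi$ as $\rho\to0$.

**Theorem 1.** *For a regular source and $n\ge n_0$ the following hold. All constants, including $n_0$, depend only on $C_0,c_0,\theta,\eta$.*

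*(a) $\operatorname{Var}S_n\asymp n$, $\operatorname{Var}K_n\asymp nv_n^2$, and $|\rho_n|\le1-c$.*

*(b) Uniformly in $z\in\mathbb Z^2$,*
$$\sqrt{\det\Sigma_n}\;\mathbb P(Z_n=z)=\varphi\big(\Sigma_n^{-1/2}(z-\mathbb EZ_n)\big)+O(\beta_n/\sqrt n).$$

*(c) If $\Upsilon$ is uniform on $[-\frac12,\frac12]^2$ and independent of $Z_n$, then*
$$d_{TV}\big(Z_n+\Upsilon,\ \mathcal N(\mathbb EZ_n,\Sigma_n)\big)\le C\beta_n/\sqrt n.$$

*(d) $\Delta_n=\Lambda(\rho_n)+O(\beta_n/\sqrt n)$.*

Part (c) implies a Berry–Esseen bound of the same order for the joint distribution function. The distance in (c) is always at least $c/\sqrt n$, because the density of $S_n+\Upsilon_1$ is constant on unit intervals and $\operatorname{Var}S_n\asymp n$.

To define Gibbs sources, let $|\mathcal A|\ge2$. Either all words are admissible, or $\mathcal A$ is finite and admissibility is given by a primitive 0–1 transition matrix. Let $\Omega$ be the set of admissible left-infinite sequences, called *pasts*.

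Call $\mu$ a **Gibbs source** if there is a probability kernel $g(a|\omega)$, positive exactly when $\omega a$ is admissible, such that for some $\gamma,\eta\in(0,1)$:

* **(G1)** $g(a|\omega)=g(a|\omega')e^{O(\gamma^k)}$ whenever both are positive and $\omega,\omega'$ share their last $k\ge0$ letters.
* **(G2)** $\sum_ap_a^{1-\eta}+\sup_\omega\sum_ag(a|\omega)^{1-\eta}<\infty$.
* **(G3)** $p(a|w)=g(a|\omega)e^{O(\gamma^{|w|})}$ whenever $w$ is nonempty and $\omega$ ends in $w$.

This class contains the irreducible aperiodic finite Markov chains, with any initial law.

It also contains the following dynamical sources. Take a full-branch map of $I=[0,1]$ whose inverse branches $h_a$ and their compositions $h_w$ satisfy
$$|h_w'|\le C\theta^{|w|},\qquad |h_a''/h_a'|\le C,\qquad \sum_a|h_a(I)|^{1-\eta}<\infty,$$
and take any positive Hölder initial density $f_0$. The functions $\log(|h_u'|\,f_0\circ h_u)$ are uniformly Hölder, so
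$$p(a|uw)=e^{O(\gamma^{|w|})}\,|h_{wa}(I)|/|h_w(I)|.$$
Taking limits along suffixes of $\omega$ defines $g$ and gives (G1)–(G3). The continued fraction source is an example.

**Theorem 2.** *Every Gibbs source is regular and has $\beta_n=O(1)$. With $\xi_k=-\log p_{X|k}$, the limits $h=\lim\mathbb E\xi_k/k>0$ and $\sigma^2=\lim\operatorname{Var}(\xi_k)/k$ exist. Moreover, $\sigma=0$ if and only if $p_w\asymp e^{-h|w|}$ uniformly over words of positive probability.*

*(a) If $\sigma>0$, then*
$$\operatorname{Var}K_n=\frac{\sigma^2}{h^3}\,n\log n+O(n\sqrt{\log n}),\qquad \operatorname{Cov}(S_n,K_n)=o(n\sqrt{\log n}).$$
*Hence $\rho_n\to0$ and $\Delta_n=(1/\pi+o(1))|\rho_n|+O(n^{-1/2})\to0$.*

*(b) If $\sigma=0$, then $\operatorname{Var}K_n\asymp n$ and $\limsup\rho_n>0$. Along a subsequence, the standardized pair converges to a correlated Gaussian pair.*

The covariance estimate in (a) cannot be improved.

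**Theorem 3.** *Let $\varepsilon_n>0$ tend to zero. For a dense $G_\delta$ set of $p\in(0,1)$, the Bernoulli($p$) source satisfies*
$$|\operatorname{Cov}(S_n,K_n)|>\varepsilon_n\,n\sqrt{\log n}\quad\text{for infinitely many }n.$$

Theorem A of [7] asserts that $\operatorname{Cov}(S_n,K_n)/n$ converges whenever $\log p/\log(1-p)$ is irrational. Taking $\varepsilon_n=(\log n)^{-1/4}$ shows that this fails on a residual set. The construction uses ratios extremely close to rationals, and says nothing against the formula for rational ratios or for almost every $p$. The conclusions of [7] that $\rho_n\to0$ and that the limit law is a product for $p\ne\frac12$ remain true, by Theorems 1 and 2.

**Methods.** Section 3 adapts the Poisson functional equation of [10] and analytic de-Poissonization [11] to sources without self-similarity. The use of $L$ follows the renewal viewpoint of [12]. The influence of Diophantine approximation on trie means was studied in [6].

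## 2. Second moments and Fourier decay

In Sections 2–4 the source is regular and $n$ is large. Put $x=\log n$, $\lambda_w=np_w$ and $\lambda_k=\lambda_{X|k}=e^{x-\xi_k}$. For $\zeta=(s,t)$, put $|\zeta|=|s|+|t|$. Let $Z^w_m$ be the pair $(S_m,K_m)$ for the source $\mu_w$.

By (R1),
$$\min(\lambda_k,1/\lambda_k)\le C\theta^{|k-L|}.\tag{1}$$
For any $F\ge0$,
$$\sum_w\lambda_wF(w)=n\,\mathbb E\sum_{k\ge0}F(X|k).\tag{2}$$
Let $T=\{w:\lambda_w>1\}$, a finite tree. Let $\partial T$ consist of the children of its nodes that lie outside $T$. Then $X|L$ is the unique prefix of $X$ in $\partial T$. By (R2), (1) and (2),
$$n\,\mathbb Ee^{\eta(\xi_L-x)}=\sum_{v\in\partial T}\lambda_v^{1-\eta}\le C_0\sum_{w\in T}\lambda_w^{1-\eta}\le Cn.\tag{3}$$
Finally, define
$$f(y)=e^ye^{-e^y},\qquad A=\sum_{k\ge0}f(x-\xi_k)=\sum_{k\ge0}\lambda_ke^{-\lambda_k}.$$
By (1), $0\le A\le C$.

**Lemma 1.** *We have $\operatorname{Var}S_n\le Cn$ and*
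$$\sqrt{\operatorname{Var}K_n/n}=\sqrt{\operatorname{Var}L}+O(1),\qquad \operatorname{Cov}(S_n,K_n)=n\operatorname{Cov}(A,L)+O(n).$$

*Proof.* Let $F=\zeta\cdot Z_n$, with $\zeta$ real and $|\zeta|=1$. The Hoeffding decomposition (see [4]) gives $\operatorname{Var}F=\sum_{j\ge1}\binom nj\delta_j$, where $\delta_j$ is the variance of one component of order $j$. Let $\mathbb E_i$ integrate out $X^i$. Then
$$\sum_{j\ge2}\binom nj\delta_j\le\binom n2\sum_{j\ge2}\binom{n-2}{j-2}\delta_j=\binom n2\|(I-\mathbb E_1)(I-\mathbb E_2)F\|_2^2.$$
The last norm is at most $\|F-F^{(1)}-F^{(2)}+F^{(1,2)}\|_2$, where superscripts indicate deleted strings.

Both $\mathbf 1\{N\ge2\}$ and $N\mathbf 1\{N\ge2\}$ are affine for $N\ge2$. So this second difference is at most $2Y$ in modulus, where $Y$ counts the common prefixes of $X^1,X^2$ shared by at most one other string. Summing over nested pairs of prefixes, and using $\sum_vp_{wv}^2\le Cp_w^2$, we get
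$$\mathbb EY^2\le2\sum_w\mathbb P(\operatorname{Bin}(n-2,p_w)\le1)\sum_vp_{wv}^2\le\frac C{n^2}\sum_w\lambda_w^2e^{-\lambda_w/4}\le\frac Cn.$$
The last step uses (1) and (2). Consequently
$$\Sigma_n=n\operatorname{Cov}\big(\mathbb E[Z_n\mid X^n]\big)+R_n,\qquad 0\preceq R_n\preceq CnI.$$

Adding one string gives $\mathbb E[Z_n\mid X^n=X]=\mathbb EZ_{n-1}+(a_n,b_n)$, where, with $B_k\sim\operatorname{Bin}(n-1,p_{X|k})$ given $X$,
$$a_n=\sum_k\mathbb P(B_k=1\mid X),\qquad b_n=a_n+\sum_k\mathbb P(B_k\ge1\mid X).$$
By (1), $a_n=O(1)$ and $b_n=L+O(1)$.

The $k$th terms of $a_n$ and $A$ differ by at most $C\min(\lambda_k/n,1/\lambda_k)$. The first of these bounds comes from $d_{TV}(\operatorname{Bin}(n-1,p),\operatorname{Po}(np))\le2p$. By (R1), $a_n=A+O(n^{-1/2})$. Since $L\le C\log n$, all three claims follow. ∎

**Lemma 2.** *We have $\Sigma_n\succeq cnI$, and $|\mathbb Ee^{i\zeta\cdot Z_n}|\le Ce^{-cn|\zeta|^2}$ for $\zeta\in[-\pi,\pi]^2$.*

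*Proof.* Let $\psi^u_m$ be the characteristic function of $Z_m^u$, and let $\|\cdot\|$ denote distance to $2\pi\mathbb Z$. If a law has atoms of mass at least $c$ at $z$ and $z'$, its characteristic function has modulus at most $\exp(-c'\|\zeta\cdot(z-z')\|^2)$.

Take $v,v'$ from (R3). With probability at least $c_0^3$, two strings from $\mu_u$ both follow $v$ and then separate. In that case $Z_2^u=(|v|+1)(1,2)$. The same holds for $v'$, so
$$|\psi_2^u(\zeta)|\le\exp(-c\|s+2t\|^2).$$

For three strings, $K_3-2S_3$ counts the prefixes common to all three. It takes each of the values $|v|+1$ and $|v|+2$ with probability at least $c_0^4$. Also $\mathbb ES_3\le C$ by (R1). By Markov's inequality, there are two atoms of mass at least $c$ that differ by $(d,2d+1)$, with $|d|\le C$. Thus
$$|\psi_3^u(\zeta)|\le\exp(-c\|d(s+2t)+t\|^2).$$
The two bounds together give, for all words $u,u'$,
$$|\psi_2^u(\zeta)\psi_3^{u'}(\zeta)|\le e^{-c|\zeta|^2}\quad\text{on }[-\pi,\pi]^2.\tag{4}$$
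Expanding at $0$ also gives $\operatorname{Cov}Z_2^u+\operatorname{Cov}Z_3^{u'}\succeq cI$.

By (3), for a small fixed $\delta$, the words $v\in\partial T$ with $\lambda_v<\delta$ contribute at most $n/2$ to $\sum_{\partial T}\lambda_v=n$. So at least $n/2$ words of $\partial T$ have $\lambda_v\in[\delta,1]$.

Let $J_m=\#\{v\in\partial T:N_v=m\}$ and $J=\min(J_2,J_3)$. Then $\mathbb EJ_2,\mathbb EJ_3\ge cn$. Changing one string changes $J_m$ by at most 2, so McDiarmid's inequality gives $\mathbb P(J<cn/2)\le2e^{-c'n}$.

Given $(N_v)_{v\in\partial T}$, the vector $Z_n$ is a constant plus a sum of independent copies of the $Z^v_{N_v}$. Hence $|\mathbb Ee^{i\zeta\cdot Z_n}|\le\mathbb Ee^{-cJ|\zeta|^2}$ and $\Sigma_n\succeq c\,(\mathbb EJ)I$. ∎

**Proof of Theorem 1(a).** Lemmas 1 and 2 give the orders of the variances. Also
$$(1-\rho_n^2)\operatorname{Var}S_n=\min_t\operatorname{Var}(S_n-tK_n)\ge cn,$$
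so $|\rho_n|\le1-c$. ∎

In particular, for real $s,t$,
$$\operatorname{Var}(sS_n+tK_n)\ge cn(s^2+t^2v_n^2).\tag{5}$$

We will twice use the variable $U_m=K_m-S_m=\sum_w(N_w-1)_+$. Its increment $D_m=U_m-U_{m-1}$ counts the prefixes of $X^m$ shared with an earlier string. This is the depth of $X^m$ in the trie of $m$ strings.

**Lemma 3.** *For every $N\ge2$,*
$$\sum_{n=2}^N\frac{\operatorname{Cov}(S_n,K_n)}{n(n-1)}\ge\sum_{n=2}^N\frac{\operatorname{Var}S_n}{n(n-1)}.$$
*Consequently $\limsup\operatorname{Cov}(S_n,K_n)/n>0$.*

*Proof.* Let $V_n=\operatorname{Var}U_n$. Since $K_n$ is the sum of the $n$ depths, exchangeability gives
$$\operatorname{Cov}(K_n,U_n)=n\operatorname{Cov}(D_n,U_n)=\tfrac n2\,(V_n-V_{n-1}+\operatorname{Var}D_n).$$
The Efron–Stein inequality [4] gives $V_n\le n\,\mathbb E\operatorname{Var}(U_n\mid X^1,\dots,X^{n-1})\le n\operatorname{Var}D_n$. Therefore
$$\operatorname{Cov}(S_n,K_n)-\operatorname{Var}S_n=\operatorname{Cov}(K_n,U_n)-V_n\ge\frac{n(n-1)}2\Big(\frac{V_n}n-\frac{V_{n-1}}{n-1}\Big).$$
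Divide by $n(n-1)$ and sum, using $V_1=0$. The last claim follows from $\operatorname{Var}S_n\ge cn$. ∎

## 3. The moment generating function

Define
$$\Phi_w(r,\zeta)=\sum_{m\ge0}\frac{(\lambda_we^r)^m}{m!}\,\mathbb Ee^{\zeta\cdot Z_m^w}.$$
For each source $\mu_w$ and each $j\le m$, (R1) gives
$$\mathbb P(D_j>k\mid X^1,\dots,X^{j-1})\le\min(1,mC_0\theta^k)\le(mC_0\theta^k)^{1/2}.$$
With $\epsilon_0=\frac14\log(1/\theta)$, it follows that $\mathbb Ee^{\epsilon_0U_m}\le(C\sqrt m)^m$. Also $S_m,K_m\le2U_m$, and these vanish for $m\le1$. So $\Phi_w$ is holomorphic for $r\in\mathbb C$ and $|\zeta|<\epsilon_0/4$. In that region,
$$|\Phi_w(r,\zeta)-\exp(\lambda_we^r)|\le C\lambda_w^2|\zeta|\qquad(\lambda_w\le1,\ \operatorname{Re}r\le\tfrac12).\tag{6}$$
Splitting a Poisson sample by its first letter, and correcting the terms $m=0,1$, gives
$$\Phi_w(r,\zeta)=e^s\prod_a\Phi_{wa}(r+t,\zeta)+(1-e^s)+\lambda_we^r(1-e^{s+t}).\tag{7}$$
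For an infinite alphabet, the product converges by (6).

Set $H_w=0$ for $w\notin T$, and $H_w=1+\max_aH_{wa}$ for $w\in T$. By (R1), $H_w\le C(1+\log\lambda_w)$ on $T$.

**Lemma 4.** *There are $C_1$ and $\epsilon\in(0,\frac14)$ such that the following hold when $(1+H_w)|\zeta|<\epsilon$.*

*(i) On $|r|+H_w|\zeta|<\frac12$, the function $\Phi_w$ has a holomorphic logarithm satisfying*
$$|\log\Phi_w-\lambda_we^r|\le C_1\lambda_w(1+H_w)|\zeta|.$$
*On this domain, define*
$$e_w=\begin{cases}\log\Phi_w(r,\zeta)-\sum_a\log\Phi_{wa}(r+t,\zeta),&w\in T,\\ \log\Phi_w(r,\zeta)-\lambda_we^r,&w\notin T.\end{cases}$$
*Then $|e_w|\le C\min(1,\lambda_w^2)$.*

*(ii) If $\operatorname{Re}r+H_w|\zeta|<\frac12$, then*
$$|\Phi_w|\le\exp\big(\lambda_w(\operatorname{Re}e^r)_++C_1\lambda_w(1+H_w)|\zeta|\big).$$

*Proof.* Choose $C_1$ large, and then $\epsilon$ small with $C_1\epsilon\le\frac14$. We use induction on $H_w$. The case $H_w=0$ follows from (6).

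Let $w\in T$, and write $\Pi$ for the product in (7). Since $H_{wa}\le H_w-1$, the induction hypothesis applies to each factor at $(r+t,\zeta)$.

For (i), note that $\operatorname{Re}e^{r+t}\ge e^{-1/2}\cos\frac12>\frac12$. Thus $|\Pi|\ge e^{\lambda_w/4}$. By (7), $\Phi_w=\Pi\,(1+O(|\zeta|))$ with an absolute constant. Let $e_w$ be the principal logarithm of the last factor. Since $\lambda_w>1$,
$$|\log\Phi_w-\lambda_we^r|\le C_1\lambda_wH_w|\zeta|+\lambda_w|e^{r+t}-e^r|+|e_w|\le C_1\lambda_w(1+H_w)|\zeta|.$$

For (ii), we have $|\Pi|\le B:=\exp(\lambda_w(\operatorname{Re}e^{r+t})_++C_1\lambda_wH_w|\zeta|)$. Since $B\ge1$, equation (7) gives $|\Phi_w|\le B(1+O(\lambda_w|\zeta|))$, again with an absolute constant. This closes the induction. ∎

Write $\Phi$ for $\Phi_w$ at the empty word. Iterating the definition of $e_w$ gives, near the origin,
$$\log\Phi(r,\zeta)=n\,\mathbb Ee^{r+tL}+\sum_{w\in T\cup\partial T}e_w(r+t|w|,\zeta).\tag{8}$$

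**Lemma 5.** *For some $\delta>0$, the function $G(\zeta)=\mathbb Ee^{\zeta\cdot Z_n}$ has no zeros on $|\zeta|<\delta/\log n$, and $|\log G|\le Cn$ there. For real $\zeta$, the third cumulant satisfies*
$$|\kappa_3(\zeta\cdot Z_n)|\le C\beta_nn^{-1/2}\operatorname{Var}(\zeta\cdot Z_n)^{3/2}.$$

*Proof.* Let $|\zeta|<\delta/\log n$ with $\delta$ small, and put $\Psi=n^{-1}\log\Phi-1-r$. Lemma 4 gives $\Psi=e^r-1-r+O(\delta)$ on $|r|<\frac14$. By Cauchy's estimate, on $|r|\le\frac15$,
$$\partial_r\Psi=e^r-1+O(\delta),\qquad\partial_r^2\Psi=e^r+O(\delta),\qquad\partial_r^3\Psi=O(1).$$
By Rouché's theorem, $\partial_r\Psi$ has exactly one zero $r_*(\zeta)$ in this disc. It is holomorphic in $\zeta$, with $r_*=O(\delta)$ and $r_*(0)=0$. Put $\Psi_*=\Psi(r_*,\zeta)=O(\delta)$.

Cauchy's formula gives
$$G(\zeta)=\frac{n!\,e^n}{2\pi n^n}\int_{-\pi}^{\pi}\Phi(r_*+iy,\zeta)\,e^{-n-n(r_*+iy)}\,dy.$$
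For $|y|\le\frac1{10}$ the integrand is $e^{n\Psi(r_*+iy,\zeta)}$, and $\operatorname{Re}(\Psi(r_*+iy,\zeta)-\Psi_*)\le-y^2/4$. For the remaining $y$, Lemma 4(ii) bounds its modulus by
$$\exp\big(n(\cos\tfrac1{10}-1+O(\delta))\big)\le e^{-cn}|e^{n\Psi_*}|.$$
Rescaling $y$ by $\sqrt n$ and using Stirling's formula, we obtain, uniformly in $\zeta$,
$$G(\zeta)=e^{n\Psi_*}\big(\partial_r^2\Psi(r_*,\zeta)^{-1/2}+o(1)\big).$$
The last factor is holomorphic and within $\frac12$ of 1. Hence
$$\log G=n\Psi_*+O(1),\tag{9}$$
with a holomorphic error. This proves the first claim.

Now fix a real $\zeta\ne0$ and let $z$ be a small complex variable. Since $\partial_r^2\Psi(0,0)=1$, we have $r_*(z\zeta)=-bz+O(z^2)$, where $b=\partial_r\partial_z\Psi(r,z\zeta)|_{r=z=0}$.

At $z=0$, the derivative $\partial_z\log\Phi(r,z\zeta)$ is the mean of $sS+tK$ for a Poisson($ne^r$) sample. Differentiating this mean node by node, and using (1) and (2), gives
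$$b=\mathbb E\sum_k\big[(s+t)\lambda_ke^{-\lambda_k}+t(1-e^{-\lambda_k})\big]=t\,\mathbb EL+O(|\zeta|).$$

Because $r_*$ is a critical point, $\Psi_*(z\zeta)=\Psi(-bz,z\zeta)+O(z^4)$. So (8), (9) and Cauchy's estimate yield
$$\kappa_3(\zeta\cdot Z_n)=n\,\mathbb E(tL-b)^3+\sum_{w\in T\cup\partial T}\frac{d^3}{dz^3}e_w\big((t|w|-b)z,z\zeta\big)\Big|_{z=0}+O(|\zeta|^3\log^3n).$$
Put $\ell_w=\big|t|w|-b\big|+|\zeta|$. The function differentiated in the $w$th term is holomorphic, and bounded by $C\min(1,\lambda_w^2)$, for $|z|<\epsilon/((1+H_w)\ell_w)$. That term is therefore at most
$$C\min(1,\lambda_w^2)(1+H_w)^3\ell_w^3\le C\lambda_w\min(\lambda_w,1/\lambda_w)^{1/2}\ell_w^3.$$
By (1) and (2), the sum is at most $Cn\,\mathbb E\sum_k\theta^{|k-L|/2}(|t||k-\mathbb EL|+|\zeta|)^3$. Thus
$$|\kappa_3(\zeta\cdot Z_n)|\le Cn\big(|\zeta|^3+|t|^3\,\mathbb E|L-\mathbb EL|^3\big)\le Cn\beta_n(s^2+t^2v_n^2)^{3/2}.$$
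Now apply (5). ∎

## 4. Proof of Theorem 1(b)–(d)

Let $Z^*=\Sigma_n^{-1/2}(Z_n-\mathbb EZ_n)$. We know that $cnI\preceq\Sigma_n\preceq Cn(\log n)^2I$.

For $|y|\le\log^2n$, expand $\log G$ at $i\Sigma_n^{-1/2}y$ to third order. By Lemma 5, the remainder is $O(n^{-1}|y|^4\log^4n)$ and the cubic term is $O(\beta_n|y|^3/\sqrt n)$. Therefore
$$\mathbb Ee^{iy\cdot Z^*}=e^{-y\cdot y/2}\Big(1-\tfrac i6\kappa_3(y\cdot Z^*)+O(n^{-1}\log^{14}n)\Big).$$
On the rest of $\Sigma_n^{1/2}[-\pi,\pi]^2$, Lemma 2 bounds the characteristic function by $Ce^{-c\log^2n}$. That set has area $O(n\log n)$.

Fourier inversion now gives, with $z^*=\Sigma_n^{-1/2}(z-\mathbb EZ_n)$,
$$\sqrt{\det\Sigma_n}\,\mathbb P(Z_n=z)=\varphi(z^*)\big(1+P_n(z^*)\big)+O(n^{-1}\log^{14}n).\tag{10}$$
Here $P_n$ is a cubic polynomial with coefficients $O(\beta_n/\sqrt n)$. This proves (b).

Let $\varphi_n$ be the density of $Z^*+\Sigma_n^{-1/2}\Upsilon$. It equals the left side of (10) on a cell of diameter $O(n^{-1/2})$ around $z^*$. So for $|y|\le\log n$,
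$$|\varphi_n(y)-\varphi(y)|\le C\beta_nn^{-1/2}(1+|y|^3)\varphi(y)+Cn^{-1}\log^{14}n.$$
The distance in (c) equals $\int(\varphi-\varphi_n)_+$. Integrate the last bound over $|y|\le\log n$, and use the Gaussian tail outside. This proves (c).

Adding $\Upsilon$ does not change $\Delta_n$, because its coordinates are independent and rounding removes it. Applying (c) to the joint law and to both marginals proves (d). ∎

## 5. Proof of Theorem 2

We use the Ruelle–Perron–Frobenius theorem in the following form; see [1] for finite alphabets and [15, Chapter 2] for countable ones. Let $PF(\omega)=\sum_ag(a|\omega)F(\omega a)$. Under (G1) and (G2), $P$ has a unique invariant probability $\nu$. This measure charges every admissible cylinder and defines an ergodic stationary process. For bounded Hölder $F$, the iterates $P^kF$ converge to $\int F\,d\nu$ exponentially fast in the Hölder norm.

### 5.1 Regularity

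Condition (R2) follows from (G2) and (G3).

For the full shift, any two fixed letters have conditional probabilities bounded below after every nonempty word. So every nonempty word is branching, which gives (R1) and (R3).

For a primitive matrix, every admissible transition has probability bounded below. Every admissible word of length $|\mathcal A|+1$ contains a letter with at least two successors, since otherwise the graph would contain a cycle with no exit. This gives (R1). By primitivity, such a letter can be reached in exactly $j$ steps and in exactly $j+1$ steps, for a fixed $j$. This gives (R3).

In both cases, for the empty word in (R3), first take a most likely initial letter. The same argument gives (R1) for the process generated by $g$ from any past.

### 5.2 Moments of $L$

We use Gordin's martingale decomposition [9]. Put
$$h_1(\omega)=-\sum_ag(a|\omega)\log g(a|\omega),\qquad h=\int h_1\,d\nu,\qquad\chi=\sum_{j\ge0}P^j(h_1-h),$$
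$$h_2(\omega)=\sum_ag(a|\omega)\big(-\log g(a|\omega)-h+\chi(\omega a)-\chi(\omega)\big)^2,\qquad\sigma^2=\int h_2\,d\nu.$$
By (G1), (G2) and the theorem just quoted, $h_1,\chi,h_2$ are bounded and Hölder.

Let $\mathcal F_k$ be generated by $X|k$. For each letter fix a past ending in it. Extend the past assigned to $X_1$ by $X_2,\dots,X_k$, and call the result $\omega^k$.

By (G3), the increments of $\xi_k-hk+\chi(\omega^k)$ have conditional means $O(\gamma^k)$ and conditional variances $h_2(\omega^k)+O(\gamma^k)$. Subtracting the conditional means gives a martingale
$$M_k=\xi_k-hk+O(1),\qquad M_0=0.$$
By (R2), its increments have uniformly bounded conditional fourth moments.

Next write $h_2-\sigma^2=\chi_2-P\chi_2$ with $\chi_2$ bounded. Then $\sum_{1\le j<k}(h_2(\omega^j)-\sigma^2)$ is a centered martingale plus $O(1)$. So every bounded stopping time $\tau$ satisfies
$$\mathbb EM_\tau^2=\sigma^2\,\mathbb E\tau+O(1).$$
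This identifies $h$ and $\sigma^2$ with the limits in the theorem, and (R1) gives $h>0$.

By (3), $hL=x-M_L+R$ with $\|R\|_4\le C$. Hence
$$\mathbb EL=x/h+O(1),\qquad\sqrt{\operatorname{Var}L}=\sigma h^{-3/2}\sqrt x+O(1).\tag{11}$$
Since $L\le Cx$, Burkholder's inequality gives $\|M_L\|_4\le C\sqrt x$. If $\sigma>0$, it follows that $\beta_n=O(1)$, and Lemma 1 gives the stated variance of $K_n$.

If $\sigma=0$, then $h_2\equiv0$, by continuity and the full support of $\nu$. Thus $-\log g(a|\omega)=h+\chi(\omega)-\chi(\omega a)$ for all admissible transitions. This forces $\mathcal A$ to be finite and $p_w\asymp e^{-h|w|}$.

Conversely, $p_w\asymp e^{-h|w|}$ implies $L=x/h+O(1)$. Then $\sigma=0$ by (11), $\beta_n=O(1)$, and $\operatorname{Var}K_n\asymp n$. Lemma 3 and Theorem 1 now prove part (b).

### 5.3 Decorrelation

By Lemma 1, it remains to prove
$$\operatorname{Cov}(A,L)=o(\sqrt x).\tag{12}$$
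The fluctuations of $L$ accumulate along the whole string. We show that the letters in the middle of the string carry asymptotically no information about $A$. No arithmetic assumption is needed.

Consider the two-sided stationary process generated by $g$. Let $\mathcal G_m$ be generated by its letters at times at most $m$. Define $(\tilde\xi_i)_{i\in\mathbb Z}$ by $\tilde\xi_0=0$ and
$$\tilde\xi_i-\tilde\xi_{i-1}=-\log g(X_i\mid\dots X_{i-2}X_{i-1}).$$
By (R1) for $g$, every unit interval contains $\tilde\xi_i$ for at most $C$ indices $i$. Hence
$$\tilde A(y)=\sum_{i\in\mathbb Z}f(y-\tilde\xi_i)$$
is uniformly bounded and uniformly Lipschitz. Put
$$W(y,m)=\big\|\mathbb E[\tilde A(y)\mid\mathcal G_m]-\mathbb E[\tilde A(y)\mid\mathcal G_0]\big\|_2^2.$$

**Lemma 6.** *Fix $\varepsilon>0$. If $y\to\infty$ and $0\le m\le(1-\varepsilon)y/h$, then $W(y,m)\to0$.*

*Proof.* For $i\ge0$, let $d_i(y)=\mathbb E[\tilde A(y)\mid\mathcal G_{i+1}]-\mathbb E[\tilde A(y)\mid\mathcal G_i]$, with conditional expectations computed from $g$. Then $d_i(y)$ is the function $d_0$ of the sequence shifted by $i$, evaluated at $y-\tilde\xi_i$.

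For real $Y$, the interval $(Y+\tilde\xi_{-1},Y]$ is $\mathcal G_0$-measurable and has mean length $h$. Orthogonality gives $\sum_{i\ge0}\mathbb E[d_i(y)^2\mid\mathcal G_0]\le C$. By stationarity,
$$Ch\ge\sum_{i\ge0}\mathbb E\int_{Y+\tilde\xi_{-1}}^Yd_i(z)^2dz=\sum_{i\ge0}\mathbb E\int_{Y+\tilde\xi_{-i-1}}^{Y+\tilde\xi_{-i}}d_0(z)^2dz=\mathbb E\int_{-\infty}^Yd_0(z)^2dz.$$
Letting $Y\to\infty$ shows that $\mathbb E\int_{\mathbb R}d_0^2<\infty$.

The same change of variables, and the bounded overlap of the resulting intervals, give
$$\int_y^{y+1}W(z,m)\,dz=\sum_{0\le i<m}\mathbb E\int_{y+\tilde\xi_{-i}}^{y+1+\tilde\xi_{-i}}d_0(z)^2dz\le C\,\mathbb E\int_{y+\tilde\xi_{-m}}^\infty d_0(z)^2dz.$$
By the ergodic theorem, $y+\tilde\xi_{-m}\to\infty$ almost surely. So the right side tends to zero by dominated convergence. Since $W(\cdot,m)$ is nonnegative and Lipschitz uniformly in $m$, the lemma follows. ∎

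Return to $\mu$. Fix $\varepsilon\in(0,1)$ and $j\ge1$, and let $k=\lfloor(1-\varepsilon)x/h\rfloor$. Condition on $X|j=w$, and set $y=x+\log p_w$.

Let $\omega$ be any past ending in $w$. By (G3), the law of the continuation has density $e^{O(\gamma^j)}$ with respect to the law generated by $g$ from $\omega$. Also $\xi_{j+i}=\xi_j+\tilde\xi_i+O(\gamma^j)$ for all $i\ge0$, where $\tilde\xi$ is computed from $\omega$ and the continuation.

As $x\to\infty$, the first $j$ terms of $A$ tend to zero, and so does the sum of the negative-index terms of $\tilde A(y)$. Therefore
$$A=\tilde A(y)+O(\gamma^j)+o(1),$$
uniformly in $\omega$ and in the continuation. The change of density alters conditional expectations and variances of bounded variables by $O(\gamma^j)$. Averaging over $\omega\sim\nu$, conditioned to end in $w$, we obtain
$$\operatorname{Var}\big(\mathbb E[A\mid\mathcal F_k]\ \big|\ X|j=w\big)\le\frac{W(y,k-j)}{\nu(\omega\text{ ends in }w)}+C\gamma^j+o(1).$$
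The first term tends to zero by Lemma 6, applied with $\varepsilon/2$. Since $A$ is bounded, dominated convergence over $w$ gives
$$\limsup_{x\to\infty}\big\|\mathbb E[A\mid\mathcal F_k]-\mathbb E[A\mid\mathcal F_j]\big\|_2^2\le C\gamma^j.\tag{13}$$

Now $h\operatorname{Cov}(A,L)=-\mathbb E[AM_L]+O(1)$. Split $M_L=M_j+(M_k-M_j)+(M_L-M_k)$. We have $\|M_j\|_2\le C\sqrt j$ and, by (11),
$$\|M_L-M_k\|_2^2\le C\,\mathbb E|L-k|\le C(\varepsilon x+\sqrt x).$$
For the middle term, $\|M_k-M_j\|_2\le C\sqrt x$ and
$$\mathbb E[A(M_k-M_j)]=\mathbb E\big[(\mathbb E[A\mid\mathcal F_k]-\mathbb E[A\mid\mathcal F_j])(M_k-M_j)\big].$$
Together with (13), these estimates give
$$\limsup_{x\to\infty}|\operatorname{Cov}(A,L)|/\sqrt x\le C(\sqrt\varepsilon+\gamma^{j/2}).$$
Letting $j\to\infty$ and $\varepsilon\to0$ proves (12). The statement about $\Delta_n$ follows from Theorem 1(d). ∎

## 6. Proof of Theorem 3

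Let $q=1-p$. Fix $p_0\ne\frac12$ with $\log p_0/\log q_0=j/l$ for positive integers $j,l$. Such $p_0$ are dense in $(0,1)$. All constants below are uniform for $p$ in a small neighbourhood of $p_0$.

Wald's identity and (3) give $\mathbb EL=x/h+O(1)$. By (1),
$$\sum_kf(x-\xi_k)\big(|k-L|+|x-\xi_k|\big)=O(1).$$
Lemma 1 therefore gives
$$\frac{\operatorname{Cov}(S_n,K_n)}n=Q(\log n)+O(1),\qquad Q(x)=\sum_{k\ge0}\mathbb E\big[(k-\xi_k/h)f(x-\xi_k)\big].\tag{14}$$
We now regard $Q$ as a function on $\mathbb R$. Since $ck\le\xi_k\le Ck$ with increments at least $c$, we have $|Q(x)|+|Q'(x)|\le C(1+x)$ for $x\ge0$, and $|Q(x)|\le Ce^x$ for $x\le0$.

For $0<\operatorname{Re}s<1$ we have $\int f(y)e^{-sy}dy=\Gamma(1-s)$. Independence of the bits gives
$$\mathbb E\big[(k-\xi_k/h)e^{-s\xi_k}\big]=k\,(p^{1+s}+q^{1+s})^{k-1}\,\frac{pq\log(p/q)}h\,(p^s-q^s).$$
By Fubini's theorem,
$$\hat Q(s):=\int_{\mathbb R}Q(x)e^{-sx}dx=\frac{pq\log(p/q)}h\cdot\frac{\Gamma(1-s)\,(p^s-q^s)}{(1-p^{1+s}-q^{1+s})^2}.\tag{15}$$

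For $p\ne p_0$, define
$$\tau=\frac{2\pi(pj+ql)}h,\qquad\alpha=\tau\log\tfrac1p-2\pi j,\qquad\alpha'=\tau\log\tfrac1q-2\pi l,\qquad\delta=|\alpha-\alpha'|.$$
Then $p\alpha+q\alpha'=0$, so $|\alpha|,|\alpha'|\le\delta$. Since $\log p/\log q$ is strictly monotone in $p$, we have $\delta>0$. As $p\to p_0$, we have $\delta\to0$ and $\tau$ converges.

At $s=\delta^2+i\tau$,
$$p^s=1-i\alpha+O(\delta^2),\qquad q^s=1-i\alpha'+O(\delta^2).$$
Thus $|p^s-q^s|\sim\delta$. The linear terms cancel in the denominator of (15), so $1-p^{1+s}-q^{1+s}=O(\delta^2)$. Since $\Gamma$ has no zeros and $p_0\ne\frac12$, there is $c_*=c_*(p_0)>0$ such that
$$|\hat Q(\delta^2+i\tau)|\ge2c_*\delta^{-3}\tag{16}$$
for all $p\ne p_0$ close enough to $p_0$.

Fix $N$, and suppose that such a $p$ satisfies $|\operatorname{Cov}(S_n,K_n)|\le c_*n\sqrt{\log n}$ for all $n\ge N$. By (14) and the bounds on $Q$ and $Q'$,
$$|Q(x)|\le c_*\sqrt x+C_N\qquad(x\ge0),$$
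with $C_N$ independent of $p$. Integrating gives
$$|\hat Q(\delta^2+i\tau)|\le c_*\Gamma(\tfrac32)\delta^{-3}+C_N\delta^{-2}+C.$$
This contradicts (16) when $\delta$ is small. So for each $N$, every $p\ne p_0$ close enough to $p_0$ has some $n\ge N$ with $|\operatorname{Cov}(S_n,K_n)|>c_*n\sqrt{\log n}$.

Since $\varepsilon_n<c_*$ for large $n$, each set
$$O_N=\big\{p:\ |\operatorname{Cov}(S_n,K_n)|>\varepsilon_nn\sqrt{\log n}\ \text{ for some }n\ge N\big\}$$
is dense in $(0,1)$. It is also open. Indeed, splitting at the root shows inductively that the moments of $Z_n$ are rational functions of $p$ with no poles in $(0,1)$. By Baire's theorem, $\bigcap_NO_N$ is a dense $G_\delta$ set. ∎
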